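\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\var}{var}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title[Effective uniqueness of Parry measure]{An elementary proof of the
effective uniqueness of Parry measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kadyrov proved that on a subshift of finite type the Wasserstein distance from
an invariant measure to the Parry measure is at most a constant times the square
root of their entropy difference. We give a short proof that uses only finite
partitions and no mixing estimate. It treats one-sided and two-sided shifts
together, applies to every irreducible matrix, and gives an explicit constant.
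\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Among the many invariant measures of an irreducible subshift of finite type,
only the Parry measure has maximal entropy \cite{Parry}. Kadyrov \cite{Kad} made
this quantitative: if the entropy of an invariant measure is within $\delta$ of
the maximum, then its Lipschitz averages are within $O(\sqrt\delta)$ of those of
the Parry measure. The purpose of this note is to prove his theorem directly
from the formula for the measure of a cylinder.

Let $A$ be an $s\times s$ matrix of zeros and ones. We assume that $A$ is
\emph{irreducible}: in the directed graph on $\{1,\dots,s\}$ with an edge
$i\to j$ whenever $A(i,j)=1$, there is a path of positive length from any vertex
to any vertex. Let $\Sigma_A^+$ and $\Sigma_A$ be the spaces of paths
$(x_i)_{i\ge0}$ and $(x_i)_{i\in\Z}$ in this graph. We write $\Sigma$ for either
space, $\sigma$ for the left shift, and $m$ for the Parry measure, whose
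definition is recalled in \S\ref{sec:parry}.

Fix $\theta>1$. The metric on $\Sigma$ is $d_\theta(x,y)=\theta^{-t}$, where $t$
is the supremum of the integers $n\ge0$ such that $x$ and $y$ agree at all
coordinates $i$ with $|i|<n$. For $f:\Sigma\to\R$ put
$$
\var_n f=\sup\{|f(x)-f(y)| : x_i=y_i \text{ for } |i|<n\},\qquad
|f|_\theta=\sup_{n\ge0}\theta^n\var_n f .
$$
Then $|f|_\theta$ is the least Lipschitz constant of $f$.\footnote{This is the
seminorm described in \cite{Kad}. The formula displayed in the arXiv version has
$\theta^{-n}$ in place of $\theta^n$, which is a misprint as $\theta>1$.} Let
$\kappa>0$ be the smallest $m$-measure of a nonempty cylinder of length two.

\begin{thm}\label{thm:symbolic}
Let $A$ be irreducible and let $\Sigma$ be $\Sigma_A^+$ or $\Sigma_A$. Every
$\sigma$-invariant probability measure $\mu$ on $\Sigma$ and every Lipschitz
function $f:\Sigma\to\R$ satisfy
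$$
\left|\int f\,d\mu-\int f\,dm\right|
\le c\,|f|_\theta\,\bigl(h_m(\sigma)-h_\mu(\sigma)\bigr)^{1/2},
\qquad c=\frac2\kappa+\frac{2}{\theta-1}.
$$
\end{thm}

This is \cite[Theorem~1.1]{Kad}, with an explicit constant and without the
assumption of aperiodicity.

The theorem passes to smooth systems through symbolic coding. Let $T$ be a $C^1$
map of a compact Riemannian manifold. A \emph{repeller} is a compact invariant
set on which $T$ is uniformly expanding and which contains every forward orbit
that stays near it. A diffeomorphism satisfies \emph{Axiom~A} if its
non-wandering set is hyperbolic and is the closure of the periodic points. The
following is \cite[Theorem~1.2]{Kad}.

\begin{thm}\label{thm:smooth}
Let $X$ be a repeller of $T$, or the non-wandering set of an Axiom~A
diffeomorphism $T$. Suppose that $T|_X$ is topologically mixing, and let $m_T$
be its measure of maximal entropy. There is $c'>0$ such that every $T$-invariant
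probability measure $\mu$ on $X$ and every $L$-Lipschitz function $f:X\to\R$
satisfy
$$
\left|\int f\,d\mu-\int f\,dm_T\right|
\le c'L\,\bigl(h_{m_T}(T)-h_\mu(T)\bigr)^{1/2}.
$$
\end{thm}

Estimates of this kind first appeared, with exponent $1/3$, in the thesis of
Polo \cite{Polo}, who credits Einsiedler with the argument for the doubling map.
We know of three routes to the exponent $1/2$. Kadyrov applies Pinsker's
inequality to conditional measures given the infinite future. He then sums over
the iterates of $f$ under the transfer operator, using the
Ruelle--Perron--Frobenius theorem, and reaches the two-sided shift by a further
approximation. R\"uhr \cite{Ruhr} extends this method to countable alphabets,
and Pollicott \cite{Pol} gives a dual form of it for interval maps. R\"uhr and
Sarig \cite{RS} instead bound the second derivative of the pressure by means of
a spectral gap, and they show that the exponent $1/2$ is sharp. Finally,
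Climenhaga and Kumari \cite{CK} prove a stronger inequality, in Ornstein's
$\bar d$-metric, by Marton's coupling construction \cite{Marton}. Maxmud
\cite{Max} observes that their inequality is also covered by the work of
Chazottes, Moles and Ugalde on Gaussian concentration \cite{CMU}.

Each of these routes depends on an estimate for the speed at which $m$ mixes.
The proof below needs no such estimate. We consider the density of $\mu$ with
respect to $m$ on a finite window of coordinates. Adding one coordinate to a
nonempty window, on either side, changes this density by at most $2\sqrt\delta$
in $L^1(m)$. We let the window grow and sum these changes, and the sum converges
because $f$ varies little on long cylinders. The first step, from the empty
window to a single coordinate, needs only that the graph is connected. There are
no transfer operators, conditional measures or couplings, and the only results
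quoted are the existence of positive eigenvectors of $A$ and the usual formula
for the entropy of a shift.

The individual ingredients are old. Reading the entropy difference as a relative
entropy and applying Pinsker's inequality is the idea of Einsiedler, Polo and
Kadyrov, who also use a telescoping sum, though a different one. Applying that
inequality one coordinate at a time goes back to Marton. The computation in
Lemma~\ref{lem:step} is the standard one for relative entropy with respect to a
Markov chain (see \cite{Gray}), and Lemma~\ref{lem:first} is a crude form of the
path argument for Poincar\'e inequalities on graphs \cite{DS}. What we
contribute is the observation that these suffice.

In \S\ref{sec:parry} we recall the Parry measure and prove the form of Pinsker's
inequality that we need. Theorem~\ref{thm:symbolic} is proved in
\S\ref{sec:densities}, and Theorem~\ref{thm:smooth} is deduced from it in
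\S\ref{sec:markov}.

\section{Parry measure and a Pinsker-type inequality}\label{sec:parry}

For a finite interval $I$ of coordinates, let $\xi_I$ be the partition of
$\Sigma$ into the nonempty cylinders obtained by prescribing $x_i$ for $i\in I$.
In particular $\xi_\emptyset=\{\Sigma\}$. We write $[i]=\{x:x_0=i\}$ and
$[ij]=\{x:x_0=i,\ x_1=j\}$.

By the Perron--Frobenius theorem for irreducible matrices, $A$ has an eigenvalue
$\lambda>0$ with strictly positive left and right eigenvectors $u$ and $v$,
which we normalize by $\sum_i u_iv_i=1$. The \emph{Parry measure} is the
invariant probability measure given by
\begin{equation}\label{eq:parry}
m(C)=\frac{u_i\,v_j}{\lambda^{n-1}}
\end{equation}
for each nonempty cylinder $C$ of length $n\ge1$ with first symbol $i$ and last
symbol $j$. As $m(C)$ is comparable to $\lambda^{-n}$, we have
$h_m(\sigma)=\log\lambda$.

Fix an invariant probability measure $\mu$ on $\Sigma$, and put
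$$
\delta=\log\lambda-h_\mu(\sigma),\qquad
H_n=-\sum_{C\in\xi_I}\mu(C)\log\mu(C)\quad\text{for } |I|=n .
$$
By invariance $H_n$ does not depend on the position of $I$. The difference
$H_{n+1}-H_n$ is the conditional entropy of $x_0$ given $x_1,\dots,x_n$, and it
decreases to $h_\mu(\sigma)$ as $n\to\infty$
\cite[Theorems~4.14, 4.17 and~4.18]{Walters}. Hence
\begin{equation}\label{eq:entropy}
H_{n+1}-H_n\ge h_\mu(\sigma)\qquad\text{for all } n\ge1 .
\end{equation}

We write $\|\cdot\|$ for the norm of $L^1(m)$. The next lemma is Pinsker's
inequality with $4$ in place of the best constant $2$. We include its textbook
proof (cf.\ \cite[\S2.4]{Tsy}).

\begin{lem}\label{lem:pinsker}
Let $a,b\ge0$ be simple functions with $\int a\,dm=\int b\,dm=1$, and suppose
that $b>0$ wherever $a>0$. Then
$$
\|a-b\|^2\le 4\int_{\{a>0\}} a\log\frac ab\,dm .
$$
\end{lem}

\begin{proof}
Put $B=\int\sqrt{ab}\,dm$. The Cauchy--Schwarz inequality, applied to
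$a-b=(\sqrt a-\sqrt b)(\sqrt a+\sqrt b)$, gives
$\|a-b\|^2\le(2-2B)(2+2B)\le 8(1-B)$. Since $\log t\le t-1$, we have
$a\log(a/b)=-2a\log\sqrt{b/a}\ge 2(a-\sqrt{ab})$ on $\{a>0\}$. So the integral
in the statement is at least $2(1-B)$.
\end{proof}

\section{Cylinder densities and a telescoping sum}\label{sec:densities}

For a finite interval $I$, define the probability density $\rho_I$ by
$$
\rho_I(x)=\frac{\mu(C)}{m(C)}\qquad\text{for } x\in C\in\xi_I .
$$
Thus $\rho_\emptyset=1$, and
\begin{equation}\label{eq:density}
\int g\,\rho_I\,dm=\int g\,d\mu
\qquad\text{if $g$ is constant on each element of $\xi_I$.}
\end{equation}

\begin{lem}\label{lem:step}
If $I\subset J$ are intervals with $|I|=n\ge1$ and $|J|=n+1$, then
$\|\rho_J-\rho_I\|^2\le4\delta$. In particular $\delta\ge0$.
\end{lem}

\begin{proof}
Every coordinate has the same distribution under $\mu$, so \eqref{eq:parry}
gives
$$
\int\log\rho_I\,d\mu=-H_n+(n-1)\log\lambda-\sum_i\mu([i])\log(u_iv_i).
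$$
The same formula holds for $J$, with $n+1$ in place of $n$ and the same last
term. Subtracting and using \eqref{eq:entropy}, we get
$$
\int_{\{\rho_J>0\}}\rho_J\log\frac{\rho_J}{\rho_I}\,dm
=\int\log\frac{\rho_J}{\rho_I}\,d\mu
=\log\lambda-(H_{n+1}-H_n)\le\delta .
$$
Since $\rho_I>0$ wherever $\rho_J>0$, Lemma~\ref{lem:pinsker} applies.
\end{proof}

It remains to treat the step from the empty interval to a single coordinate.

\begin{lem}\label{lem:first}
We have $\|\rho_{\{0\}}-1\|\le4\sqrt\delta/\kappa$.
\end{lem}

\begin{proof}
Put $r_i=\mu([i])/m([i])$. Then $\rho_{\{0\}}(x)=r_{x_0}$ and, by invariance,
$\rho_{\{1\}}(x)=r_{x_1}$. By Lemma~\ref{lem:step} both functions are within
$2\sqrt\delta$ of $\rho_{\{0,1\}}$. Therefore
$$
\kappa\sum_{i\to j}|r_i-r_j|\le\sum_{i\to j}m([ij])\,|r_i-r_j|
=\|\rho_{\{0\}}-\rho_{\{1\}}\|\le4\sqrt\delta .
$$
Any two vertices are joined by a path that repeats no edge, so
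$\max_i r_i-\min_i r_i\le4\sqrt\delta/\kappa$. The number $1=\sum_i m([i])r_i$
lies between $\min_i r_i$ and $\max_i r_i$. Hence
$|r_i-1|\le4\sqrt\delta/\kappa$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbolic}]
List the coordinates in the order $0,1,2,\dots$ for $\Sigma_A^+$, and in the
order $0,1,-1,2,-2,\dots$ for $\Sigma_A$. The first $n$ of them form an interval
$I_n$. Write $\rho_n=\rho_{I_n}$, and let $\omega_n$ be the largest oscillation
of $f$ on an element of $\xi_{I_n}$. Choose $g_n$ constant on each element of
$\xi_{I_n}$ with $|f-g_n|\le\omega_n/2$.

By \eqref{eq:density}, the function $g_n$ has the same integral against $\mu$,
$\rho_n\,dm$ and $\rho_{n+1}\,dm$. Subtracting it from $f$ gives
$$
\left|\int f\rho_n\,dm-\int f\,d\mu\right|\le\omega_n,\qquad
\left|\int f(\rho_{n+1}-\rho_n)\,dm\right|
\le\frac{\omega_n}2\,\|\rho_{n+1}-\rho_n\| .
$$
As $\omega_n\to0$, the sequence $\int f\rho_n\,dm$ converges to $\int f\,d\mu$,
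and its term for $n=0$ is $\int f\,dm$. Summing its increments, with
Lemma~\ref{lem:first} for $n=0$ and Lemma~\ref{lem:step} for $n\ge1$, we obtain
\begin{equation}\label{eq:final}
\left|\int f\,d\mu-\int f\,dm\right|
\le\Bigl(\frac{2\omega_0}{\kappa}+\sum_{n\ge1}\omega_n\Bigr)\sqrt\delta .
\end{equation}
On $\Sigma_A^+$ we have $\omega_n=\var_nf$, and on $\Sigma_A$ we have
$\omega_{2k}\le\omega_{2k-1}=\var_kf$. In both cases $\omega_0\le|f|_\theta$ and
$$
\sum_{n\ge1}\omega_n\le2\sum_{k\ge1}\theta^{-k}|f|_\theta
=\frac{2\,|f|_\theta}{\theta-1}.\qedhere
$$
\end{proof}

\begin{rem}
The bound \eqref{eq:final} holds for every $f$ of summable variation. The proof
relies on the exact formula \eqref{eq:parry}, so as written it does not extend
to the equilibrium states of H\"older potentials treated in \cite{Ruhr,RS}.
\end{rem}

\section{Markov coding of hyperbolic maps}\label{sec:markov}

The deduction of Theorem~\ref{thm:smooth} follows \cite{Kad}. We use the
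classical coding by a Markov partition. See \cite[Chapters~3 and~4]{Bowen} for
Axiom~A diffeomorphisms and \cite[Chapter~7]{Ruelle} for expanding maps.

\begin{prop}\label{prop:coding}
Let $(X,T)$ be as in Theorem~\ref{thm:smooth}. There are an irreducible matrix
$A$, a number $\theta>1$ and a Lipschitz surjection
$\pi:(\Sigma,d_\theta)\to X$ such that $\pi\circ\sigma=T\circ\pi$ and
$h_{\mathrm{top}}(T|_X)=\log\lambda$. Here $\Sigma=\Sigma_A^+$ for a repeller
and $\Sigma=\Sigma_A$ for an Axiom~A diffeomorphism.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We first lift $\mu$ to $\Sigma$. The images under $\pi_*$ of the probability
measures on $\Sigma$ form a weak* compact convex set containing every point mass
of $X$. Hence $\mu=\pi_*\nu$ for some probability measure $\nu$. Any weak* limit
point $\tilde\mu$ of the averages $\frac1n\sum_{k<n}\sigma^k_*\nu$ is invariant
and satisfies $\pi_*\tilde\mu=\mu$. Entropy does not increase under factor maps,
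so $h_{\tilde\mu}(\sigma)\ge h_\mu(T)$.

Let $K$ be a Lipschitz constant for $\pi$, so that $|f\circ\pi|_\theta\le KL$.
Theorem~\ref{thm:symbolic}, applied to $\tilde\mu$ and $f\circ\pi$, gives
$$
\left|\int f\,d\mu-\int f\,d\pi_*m\right|
\le cKL\,\bigl(\log\lambda-h_\mu(T)\bigr)^{1/2}.
$$
By the variational principle $h_{m_T}(T)=\log\lambda$. The case $\mu=m_T$
therefore shows that $\pi_*m=m_T$, and the theorem follows with $c'=cK$.
\end{proof}

\end{document}
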